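\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\dR}{\mathbb R}
\newcommand{\dS}{\mathbb S}
\newcommand{\dN}{\mathbb N}
\newcommand{\dZ}{\mathbb Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\sfH}{\mathsf H}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfJ}{\mathsf J}
\newcommand{\sfB}{\mathsf B}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frh}{\mathfrak h}
\newcommand{\dd}{\,\mathsf d}
\newcommand{\kp}{\kappa}
\newcommand{\eps}{\varepsilon}

\title[Isoperimetric inequalities for all bound states of cones]
{Spectral isoperimetric inequalities for all bound states of cones}
\author{Claude}
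\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Schr\"odinger operators in $\dR^3$ with an attractive
$\delta$-interaction of strength $\alpha$ supported on a cone. Among infinite
cones whose cross-section has a given length $L<2\pi$, the circular cone is
shown to be the unique maximizer of \emph{every} eigenvalue, with a
quantitative remainder. The same holds for cross-sections of arbitrary length
when the distance of their barycentre from the tip is prescribed and non-zero.
For finite cones the comparison holds for all eigenvalues not exceeding
$-\alpha^2/4$, and this threshold is optimal. The proofs combine a sharp
mean-chord inequality with an expansion of Green's function whose coefficients
are positive definite in the radial variables.
\end{abstract}

\maketitle

\section{Introduction and results}

Sharp inequalities between the shape of a set and the spectrum of an associated
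operator usually concern one eigenvalue at a time. The Faber--Krahn inequality
is typical: the ball minimizes the first Dirichlet eigenvalue at fixed volume,
but not the second. For attractive $\delta$-interactions, Exner, Harrell and
Loss~\cite{EHL} proved that the circle maximizes the ground-state energy among
planar loops of a given length.

Exner and Lotoreichik~\cite{EL} found a three-dimensional counterpart. They
showed that, among cones with a $C^2$-smooth cross-section of given length $L$,
the circular cone maximizes the lowest eigenvalue. Their inequality is strict
for finite cones with $L\le2\pi$ and non-strict for infinite cones with
$L<2\pi$. An infinite circular cone, however, has infinitely many
eigenvalues~\cite{BEL}. The purpose of this paper is to show that it is
extremal for all of them simultaneously.

For infinite cones we prove that each eigenvalue is strictly maximized by the
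circular cone, and we estimate the gap. We also replace the length of the
cross-section by its radius of gyration. This improves the bound already for
the lowest eigenvalue, and it gives sharp bounds for cross-sections longer than
$2\pi$, which no circle matches in length. For finite cones we obtain the
comparison for the ground state and for all eigenvalues up to $-\alpha^2/4$,
where $\alpha$ is the coupling constant. We show that it fails, in general,
above this energy. Throughout, cross-sections need only be Lipschitz.

The closest earlier result on higher eigenvalues is asymptotic.
Ourmi\`eres-Bonafos and Pankrashkin~\cite{OP} computed the rate at which the
eigenvalues of a $C^4$-smooth infinite cone accumulate at $-\alpha^2/4$, and
proved that at fixed $L\le 2\pi$ circular cones minimize this rate. The
spectrum of circular cones is analysed in~\cite{BEL,LO,OPP}. For Robin
Laplacians on conical domains, the lowest eigenvalue is optimized
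in~\cite{KL}, and the leading term of each eigenvalue of a sharp cone
in~\cite{PV}. We are not aware of an earlier non-asymptotic isoperimetric
inequality for the excited states of cones.

\subsection{Definition of the Hamiltonian}

All function spaces are real. Let $\Sigma\subset\dR^3$ be a Borel set whose
two-dimensional Hausdorff measure $\sigma$ satisfies
\begin{equation}\label{eq:growth}
  \sigma(\Sigma\cap B(x,\eps))\le C\eps^2,\qquad x\in\dR^3,\ \eps>0.
\end{equation}
This measure belongs to the generalized Kato class. Hence,
by~\cite[Sec.~2]{BEKS}, restriction to $\Sigma$ extends from
$C_0^\infty(\dR^3)$ to a bounded map $\sfJ\colon H^1(\dR^3)\to L^2(\Sigma)$,
and for $\alpha>0$ the form
\[
  \fra_{\alpha,\Sigma}[u]:=\|\nabla u\|^2_{\dR^3}-\alpha\|\sfJ u\|^2_\Sigma,
  \qquad u\in H^1(\dR^3),
\]
is closed and bounded from below in $L^2(\dR^3)$.

\begin{dfn}
We write $\sfH_{\alpha,\Sigma}$ for the self-adjoint operator of the form
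$\fra_{\alpha,\Sigma}$, and
\[
  E_k(\sfH_{\alpha,\Sigma}):=
  \inf_{\substack{U\subset H^1(\dR^3)\\ \dim U=k}}\
  \max_{u\in U\setminus\{0\}}
  \frac{\fra_{\alpha,\Sigma}[u]}{\|u\|^2_{\dR^3}},\qquad k\in\dN,
\]
for its min-max values.
\end{dfn}

If $E_k$ lies below the essential spectrum, it is the $k$-th eigenvalue counted
with multiplicity. Otherwise it is the bottom of the essential spectrum.

\subsection{Cones}

A \emph{loop} $\cT\subset\dS^2$ of length $L$ is the image of a bi-Lipschitz
embedding $\tau\colon\dR/L\dZ\to\dS^2$ with $|\dot\tau|=1$ almost everywhere.
Simple closed regular $C^1$-curves and simple spherical polygons are examples.
The \emph{cone} with cross-section $\cT$ and radius $R\in(0,\infty]$ is
\[
  \Sigma_R(\cT):=\{r\omega\colon 0\le r<R,\ \omega\in\cT\}.
\]
It satisfies~\eqref{eq:growth}; see Subsection~\ref{ssec:param}. By $\cC_\rho$,
$\rho\in(0,1]$, we denote a circle on $\dS^2$ of Euclidean radius $\rho$, that
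is, of length $2\pi\rho$.

The \emph{barycentre} and the \emph{radius of gyration} of $\cT$ are
\[
  b_\cT:=\frac1L\int_0^L\tau\dd s,\qquad
  \rho_\cT:=\Big(\frac1L\int_0^L|\tau-b_\cT|^2\dd s\Big)^{1/2}
  =\sqrt{1-|b_\cT|^2}.
\]
Wirtinger's inequality says that $\rho_\cT\le L/2\pi$, with equality only for
circles. We call $\rho$ \emph{admissible} for $\cT$ if
\begin{equation}\label{eq:adm}
  \rho_\cT\le\rho\le\min\{1,L/2\pi\}.
\end{equation}
Thus $\rho=\rho_\cT$ is always admissible. If $L\le2\pi$, then so is
$\rho=L/2\pi$, which is the choice made in~\cite{EL}. For admissible $\rho$ the
\emph{deficit}
\[
  \delta(\cT,\rho):=(L-2\pi\rho)+\pi\rho\,(\rho^2-\rho_\cT^2)
\]
is non-negative. It vanishes if, and only if, $\cT$ is a circle of
radius~$\rho$.

\subsection{Main results}

From now on we abbreviate
\[
  \Gamma_R:=\Sigma_R(\cC_\rho),\qquad \Lambda_R:=\Sigma_R(\cT).
\]
For a finite cone the essential spectrum is $[0,\infty)$,
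see~\cite[Sec.~3]{BEKS}. By~\cite[Thm.~1.2\,(i)]{EL} there is
$\alpha_{\rm cr}=\alpha_{\rm cr}(\rho,R)>0$ such that $\sfH_{\alpha,\Gamma_R}$
has a negative eigenvalue exactly when $\alpha>\alpha_{\rm cr}$.

\begin{thm}\label{thm1}
Let $\cT$ be a loop, let $\rho$ be admissible for $\cT$, and assume that $\cT$
is not a circle of radius $\rho$. Let $R<\infty$. Then the following hold.
\begin{enumerate}[\rm(i)]
\item $E_1(\sfH_{\alpha,\Lambda_R})<E_1(\sfH_{\alpha,\Gamma_R})$ for all
$\alpha\ge\alpha_{\rm cr}$. In particular, $\sfH_{\alpha,\Lambda_R}$ has a
negative eigenvalue also for $\alpha=\alpha_{\rm cr}$.
\item $E_k(\sfH_{\alpha,\Lambda_R})<E_k(\sfH_{\alpha,\Gamma_R})$ for all
$\alpha>0$ and $k\in\dN$ such that
$E_k(\sfH_{\alpha,\Gamma_R})\le-\alpha^2/4$.
\end{enumerate}
\end{thm}

For $C^2$-smooth loops and $\rho=L/2\pi$, item~(i)
is~\cite[Thm.~1.2\,(ii)]{EL}. The threshold in item~(ii) cannot be raised.

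\begin{prop}\label{prop:sharp}
Let $\rho\in(0,1)$, $\alpha>0$ and $E\in(-\alpha^2/4,0)$. There exist
$R<\infty$, $k\in\dN$ and a $C^\infty$-smooth loop $\cT$ of length $2\pi\rho$
such that
\[
  E_k(\sfH_{\alpha,\Gamma_R})<E\qquad\text{and}\qquad
  E_k(\sfH_{\alpha,\Lambda_R})>E_k(\sfH_{\alpha,\Gamma_R}).
\]
\end{prop}

We turn to infinite cones. If $\cT$ is $C^2$-smooth, the essential spectrum of
$\sfH_{\alpha,\Lambda_\infty}$ starts at $-\alpha^2/4$; see~\cite{BP}
and~\cite[Prop.~3.1]{EL}. For $\rho<1$ the operator
$\sfH_{\alpha,\Gamma_\infty}$ has infinitely many eigenvalues below
$-\alpha^2/4$, see~\cite[Thm.~3.2]{BEL}. The next theorem is our principal
result.

\begin{thm}\label{thm2}
For every $\rho\in(0,1)$ and $k\in\dN$ there is a constant $c_k(\rho)>0$ such
that the following hold for every loop $\cT$.
\begin{enumerate}[\rm(i)]
\item If $\rho<1$ is admissible for $\cT$, then for all $\alpha>0$ and all
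$k\in\dN$
\[
  E_k(\sfH_{\alpha,\Lambda_\infty})\le
  \big(1+c_k(\rho)\,\delta(\cT,\rho)\big)^2\,
  E_k(\sfH_{\alpha,\Gamma_\infty}).
\]
In particular,
$E_k(\sfH_{\alpha,\Lambda_\infty})<E_k(\sfH_{\alpha,\Gamma_\infty})$ for all
$k\in\dN$, unless $\cT$ is a circle of radius $\rho$.
\item If $\cT$ is not a great circle, there is $\rho<1$ such that
\[
  E_k(\sfH_{\alpha,\Lambda_\infty})\le E_k(\sfH_{\alpha,\Gamma_\infty})
  <-\alpha^2/4\qquad\text{for all }\alpha>0,\ k\in\dN.
\]
\end{enumerate}
\end{thm}

For $C^2$-smooth loops all the numbers in Theorem~\ref{thm2} are discrete
eigenvalues. For rougher loops the essential spectrum may start below
$-\alpha^2/4$, and the theorem is a statement on min-max values. The non-strict
inequality with $k=1$ and $\rho=L/2\pi$ is~\cite[Thm.~1.3\,(ii)]{EL}.

As in~\cite{EL}, we use the Birman--Schwinger principle and carry functions of
the distance from the tip over from one cone to the other. The argument
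of~\cite{EL} compares integral kernels pointwise, so it requires a positive
test function and reaches only the ground state. We compare instead the
\emph{quadratic forms} on all such functions, whatever their sign. This is made
possible by Proposition~\ref{prop:expansion}, which writes the form as a series
of knot energies of $\cT$ with non-negative coefficients that do not depend on
$\cT$. The comparison reaches all the eigenvalues in question because, as
observed by Lotoreichik and Ourmi\`eres-Bonafos~\cite{LO}, the eigenfunctions
of a circular cone below $-\alpha^2/4$ are axisymmetric.

\begin{remark}
The eigenvalues of $\sfH_{\alpha,\Gamma_\infty}$ are non-decreasing in $\rho$,
see~\cite{LO}. The best comparison cone in Theorem~\ref{thm2}\,(i) is therefore
the one with $\rho=\rho_\cT$, and the inequality
$E_k(\sfH_{\alpha,\Lambda_\infty})\le E_k(\sfH_{\alpha,\Gamma_\infty})$ holds
for every $\rho\in[\rho_\cT,1)$. If $\cT$ lies in the smaller closed cap bounded
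by $\cC_\rho$, then $|b_\cT|\ge\sqrt{1-\rho^2}$, that is, $\rho_\cT\le\rho$.
So for any infinite cone placed inside a circular one, whatever the length of
its cross-section, each $E_k$ is at most that of the circular cone.
\end{remark}

\begin{remark}
For $C^4$-smooth loops other than great circles, the number of eigenvalues of
$\sfH_{1,\Lambda_\infty}$ below $-\frac14-\eps$ equals
$(k_\cT+o(1))|\ln\eps|$ as $\eps\to0+$, and
$k_{\cC_\rho}=\sqrt{1-\rho^2}/(4\pi\rho)$; see~\cite[Thm.~3, Ex.~4]{OP}.
Theorem~\ref{thm2} compares the counting functions at every energy below the
threshold, and in the limit it gives $k_\cT\ge |b_\cT|/(4\pi\rho_\cT)$. Since
$\rho_\cT\le L/2\pi$, this sharpens the bound
$k_\cT\ge\sqrt{4\pi^2-L^2}/(4\pi L)$ of~\cite[Thm.~5]{OP}. Moreover,
Theorem~\ref{thm2}\,(ii) extends the infiniteness of the discrete spectrum,
proved in~\cite{OP} for $C^4$-smooth loops, to $C^2$-smooth ones.
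\end{remark}

Two questions remain open here. We do not know whether the circular cone is
still optimal when the solid angle of the cone is prescribed. Nor do we
identify the optimal cross-section when only a length $L>2\pi$ is prescribed.

\subsection*{Organization of the paper}

Subsection~\ref{ssec:BS} gives the version of the Birman--Schwinger principle
that we need. In Subsection~\ref{ssec:param} we expand the Birman--Schwinger
form and discuss circular cones, and in Subsection~\ref{ssec:knots} we prove the
geometric inequalities. Theorem~\ref{thm1}, Proposition~\ref{prop:sharp} and
Theorem~\ref{thm2} are proved in this order in Section~\ref{sec:proofs}.

\section{Preliminaries}

\subsection{Birman--Schwinger principle}\label{ssec:BS}

Let $\Sigma$ satisfy~\eqref{eq:growth} and let $\kp>0$. Equip $H^1(\dR^3)$ with
the inner product
$(u,v)_\kp:=(\nabla u,\nabla v)_{\dR^3}+\kp^2(u,v)_{\dR^3}$, let $\sfJ^*$ be
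the corresponding adjoint of $\sfJ$, and set $\sfS_\Sigma(\kp):=\sfJ\sfJ^*$.
The function $\sfJ^*\psi$ solves $(-\Delta+\kp^2)u=\psi\sigma$. Hence
$\sfS_\Sigma(\kp)$ is the bounded operator in $L^2(\Sigma)$ with the positive
integral kernel
\[
  F_\kp(|x-y|^2),\qquad F_\kp(X):=\frac{e^{-\kp\sqrt X}}{4\pi\sqrt X};
\]
cf.~\cite[Sec.~2]{BEKS}. If $\Sigma$ is bounded, this operator is compact. In
that case the kernel with $\kp=0$ also defines a bounded operator
$\sfS_\Sigma(0)$, because $F_0\le CF_1$ on bounded intervals.

The following variational form of the principle is standard. We include the
proof, since it does not require $\Sigma$ to be bounded.

\begin{lem}\label{lem:BS}
Let $\alpha,\kp>0$ and $\sfS:=\sfS_\Sigma(\kp)$.
\begin{enumerate}[\rm(i)]
\item If $\fra_{\alpha,\Sigma}[u]\le-\kp^2\|u\|^2_{\dR^3}$ on a $k$-dimensional
subspace $U\subset H^1(\dR^3)$, then $\dim\sfJ U=k$ and
$\alpha(\sfS\psi,\psi)_\Sigma\ge\|\psi\|^2_\Sigma$ for all $\psi\in\sfJ U$.
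\item If $\alpha(\sfS\psi,\psi)_\Sigma\ge\|\psi\|^2_\Sigma$ on a
$k$-dimensional subspace $V\subset L^2(\Sigma)$, then
$E_k(\sfH_{\alpha,\Sigma})\le-\kp^2$. If the assumed inequality is strict on
$V\setminus\{0\}$, then $E_k(\sfH_{\alpha,\Sigma})<-\kp^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The inequality $\fra_{\alpha,\Sigma}[u]\le-\kp^2\|u\|^2_{\dR^3}$ is the same as
$\|u\|_\kp\le\sqrt\alpha\,\|\sfJ u\|_\Sigma$. Note also that
$(\sfS\psi,\psi)_\Sigma=\|\sfJ^*\psi\|_\kp^2$.

(i) The assumption shows that $\sfJ$ is injective on $U$. For $\psi=\sfJ u$,
$u\in U$, the claim follows from
\[
  \|\psi\|^2_\Sigma=(u,\sfJ^*\psi)_\kp\le\|u\|_\kp\|\sfJ^*\psi\|_\kp
  \le\sqrt\alpha\,\|\psi\|_\Sigma\|\sfJ^*\psi\|_\kp .
\]

(ii) The assumption shows that $\sfJ^*$ is injective on $V$. For
$u=\sfJ^*\psi$, $\psi\in V\setminus\{0\}$, we have
\[
  0<\|u\|_\kp^2=(\sfJ u,\psi)_\Sigma\le\|\sfJ u\|_\Sigma\|\psi\|_\Sigma
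  \le\sqrt\alpha\,\|\sfJ u\|_\Sigma\|u\|_\kp ,
\]
and the last step is strict under the strict assumption. It remains to use
$U=\sfJ^*V$ in the definition of $E_k$.
\end{proof}

For bounded $\Sigma$ it follows that $\sfH_{\alpha,\Sigma}$ has as many
eigenvalues in $(-\infty,-\kp^2]$ as $\sfS_\Sigma(\kp)$ has in
$[1/\alpha,\infty)$.

\subsection{Coordinates on cones and their consequences}\label{ssec:param}

We parametrize $\Sigma_R(\cT)$ by $(r,s)\mapsto r\tau(s)$. Since $\tau$ and
$\dot\tau$ are orthonormal, the surface measure is $r\dd r\dd s$. For
$\omega,\omega'\in\dS^2$ we have
\begin{equation}\label{eq:dist}
  |r\omega-r'\omega'|^2=(r-r')^2+rr'|\omega-\omega'|^2=(r+r')^2-4rr'\zeta,
  \qquad \zeta:=1-\tfrac14|\omega-\omega'|^2 .
\end{equation}

Let us check~\eqref{eq:growth} for $x=r'\omega'$. If $r'\le2\eps$, then
$B(x,\eps)\subset B(0,3\eps)$, and the measure is at most $9L\eps^2/2$. If
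$r'>2\eps$, a point $r\tau(s)\in B(x,\eps)$ satisfies $|r-r'|<\eps$ and
$|\tau(s)-\omega'|<\sqrt2\,\eps/r'$. As $\tau$ is bi-Lipschitz, the latter
confines $s$ to a set of measure $O(\eps/r')$, and~\eqref{eq:growth} follows.

Put $\frh_R:=L^2((0,R);r\dd r)$, with norm $\|\cdot\|$. For $f\in\frh_R$ define
$\psi_f(r,s):=L^{-1/2}f(r)$. The map $f\mapsto\psi_f$ is an isometry of
$\frh_R$ onto the functions in $L^2(\Sigma_R(\cT))$ that depend on $r$ only. We
study the quadratic form
\[
  Q^\kp_\cT[f]:=\big(\sfS_{\Sigma_R(\cT)}(\kp)\psi_f,\psi_f\big)_{\Sigma_R(\cT)},
\]
where $\kp>0$, or $\kp=0$ and $R<\infty$.

\begin{prop}\label{prop:expansion}
For all $f\in\frh_R$ one has
$Q^\kp_\cT[f]=\sum_{n=0}^\infty a_n^\kp[f]\,M_n(\cT)$, where
\begin{align*}
  M_n(\cT)&:=\frac1L\int_0^L\!\!\int_0^L
     \Big(1-\frac{|\tau(s)-\tau(s')|^2}{4}\Big)^n\dd s\dd s',\\
  a_n^\kp[f]&:=\frac1{4\pi(n!)^2}\int_\kp^\infty(\xi^2-\kp^2)^n
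     \Big(\int_0^Rf(r)\,r^{n+1}e^{-r\xi}\dd r\Big)^2\dd\xi .
\end{align*}
The quadratic forms $a_n^\kp$ do not depend on $\cT$, and
$0<a_n^\kp[f]<\infty$ for $f\ne0$.
\end{prop}

\begin{proof}
For $p>0$ let $h_n(p):=\int_\kp^\infty(\xi^2-\kp^2)^ne^{-p\xi}\dd\xi$. Then
$h_0(p)=4\pi F_\kp(p^2)$, and an integration by parts gives
$-h_n'(p)=\frac{p}{2(n+1)}h_{n+1}(p)$. By induction,
\[
  4\pi(-1)^nF_\kp^{(n)}(p^2)=\frac{h_n(p)}{4^n\,n!},\qquad n\ge0 .
\]
The function $F_\kp$ is holomorphic in the right half-plane, so its Taylor
series at $p^2$ converges to it in the disc of radius $p^2$. Let
$\omega\ne\omega'$, so that $0\le\zeta<1$, and take $p=r+r'$ with $r,r'>0$.
Since $4rr'\zeta<p^2$, identity~\eqref{eq:dist} yields
\begin{equation}\label{eq:series}
  F_\kp(|r\omega-r'\omega'|^2)=\sum_{n=0}^\infty\frac{\zeta^n}{4\pi(n!)^2}
  \int_\kp^\infty(\xi^2-\kp^2)^n\,
  \big(r^ne^{-r\xi}\big)\big(r'^{\,n}e^{-r'\xi}\big)\dd\xi .
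\end{equation}
(This is the series form of a classical Laplace transform of the Bessel
function $I_0$.) Put $\omega=\tau(s)$, $\omega'=\tau(s')$, multiply by
$L^{-1}f(r)f(r')rr'$, and integrate over $r,r',s,s'$. For $f\ge0$ Tonelli's
theorem gives the asserted formula. As $Q^\kp_\cT[|f|]<\infty$, Fubini's theorem
then gives it for every $f$. Each $a_n^\kp[f]$ is finite because $M_n(\cT)>0$.
Finally, if $a_n^\kp[f]=0$, the Laplace transform of $r^{n+1}f(r)$ vanishes on
$(\kp,\infty)$, and so $f=0$.
\end{proof}

Next we consider the circular cone. Write $\rho=\sin\theta$ with
$\theta\in(0,\pi/2]$, and choose cylindrical coordinates $(\eta,\phi,z)$ in
which $\Gamma_R$ is given by $(\eta,z)=(r\sin\theta,r\cos\theta)$, $0\le r<R$.
For $u\in H^1(\dR^3)$ with compact support away from the axis set
$v:=\eta^{1/2}u$. An integration by parts in $\eta$ gives
$\|u\|^2_{\dR^3}=\iiint v^2\dd\eta\dd z\dd\phi$ and
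\begin{equation}\label{eq:cyl}
\begin{split}
  \fra_{\alpha,\Gamma_R}[u]=\int_0^{2\pi}\bigg\{
  &\iint\Big(|\nabla_{\eta,z}v|^2
     +\frac{|\partial_\phi v|^2-\frac14v^2}{\eta^2}\Big)\dd\eta\dd z\\
  &-\alpha\int_0^Rv(r\sin\theta,\phi,r\cos\theta)^2\dd r\bigg\}\dd\phi .
\end{split}
\end{equation}
The first claim below is due to~\cite{LO} for $R=\infty$ and eigenvalues below
$-\alpha^2/4$. We give the short proof in the form needed here.

\begin{prop}\label{prop:circ}
Let $R\in(0,\infty]$ and $\kp\ge\alpha/2$. Every eigenfunction of
$\sfH_{\alpha,\Gamma_R}$ with eigenvalue in $(-\infty,-\kp^2]$ is independent of
$\phi$. If there are at least $k$ such eigenvalues, counted with multiplicity,
then there is a $k$-dimensional subspace $W\subset\frh_R$ with
\begin{equation}\label{eq:W}
  \alpha\,Q^\kp_{\cC_\rho}[f]\ge\|f\|^2,\qquad f\in W .
\end{equation}
\end{prop}

\begin{proof}
Let $\Pi$ denote averaging over $\phi$. We claim that
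\begin{equation}\label{eq:nonax}
  \fra_{\alpha,\Gamma_R}[u]+\frac{\alpha^2}4\|u\|^2_{\dR^3}
  \ge\frac34\,\|\eta^{-1}u\|^2_{\dR^3}
  \qquad\text{if }u\in H^1(\dR^3),\ \Pi u=0 .
\end{equation}
Test functions supported away from the axis are dense in $H^1(\dR^3)$, and
$I-\Pi$ preserves this class and is bounded in $H^1(\dR^3)$. By Fatou's lemma it
suffices to treat such $u$. In~\eqref{eq:cyl} we then have
$\int|\partial_\phi v|^2\dd\phi\ge\int v^2\dd\phi$. For fixed $\phi$, extend $v$
by zero to the whole $(\eta,z)$-plane and enlarge the segment carrying the
interaction to a full line $\ell$. Now apply
$\int_\dR|w'|^2-\alpha w(0)^2\ge-\frac{\alpha^2}4\int_\dR w^2$ in the direction
orthogonal to $\ell$. This proves~\eqref{eq:nonax}.

The projection $\Pi$ commutes with $\sfH_{\alpha,\Gamma_R}$. If $u$ is an
eigenfunction with eigenvalue at most $-\alpha^2/4$, then $(I-\Pi)u$ solves the
same eigenvalue equation, so it vanishes by~\eqref{eq:nonax}. For the second
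claim, apply Lemma~\ref{lem:BS}\,(i) to the span of $k$ orthonormal
eigenfunctions, whose traces depend on $r$ only.
\end{proof}

\subsection{Mean chords and energies of knots}\label{ssec:knots}

The mean squared chords of $\cT$ and of $\cC_\rho$ are
\[
  D_\cT(t):=\frac1L\int_0^L|\tau(s+t)-\tau(s)|^2\dd s,\qquad
  D_\rho(t):=2\rho^2\Big(1-\cos\frac t\rho\Big).
\]
We are interested in the conditions
\begin{equation}\label{eq:chord}
  L\ge2\pi\rho\qquad\text{and}\qquad
  D_\cT(t)\le D_\rho(t)\quad\text{for }0\le t\le\pi\rho .
\end{equation}
For $\rho=L/2\pi$ this is the mean-chord inequality of L\"uk\H{o}~\cite{Lu}; see
also~\cite{ACFGH,EHL}. We follow the Fourier method of these last two papers,
with an elementary estimate that allows the circle to be shorter than the loop.

Write $\tau(s)=\sum_{j\in\dZ}\hat\tau_je^{i\nu_js}$, where $\nu_j:=2\pi j/L$.
Parseval's identity gives
\begin{equation}\label{eq:parseval}
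  \sum_{j\ne0}|\hat\tau_j|^2=\rho_\cT^2,\qquad
  \sum_{j\ne0}\nu_j^2|\hat\tau_j|^2=1,\qquad
  D_\cT(t)=2\sum_{j\ne0}(1-\cos\nu_jt)|\hat\tau_j|^2 .
\end{equation}
In particular, for $\rho=L/2\pi$ the deficit equals
$\pi\rho\sum_{|j|\ge2}(j^2-1)|\hat\tau_j|^2$. So it controls the squared
$H^1$-norm of the higher harmonics of $\tau$.

\begin{lem}\label{lem:chord}
\begin{enumerate}[\rm(i)]
\item Every admissible $\rho$ satisfies~\eqref{eq:chord}.
\item If $\cT$ is not a great circle, then~\eqref{eq:chord} holds for some
$\rho<1$.
\end{enumerate}
\end{lem}

\begin{proof}
For $y>0$ consider the even function
\[
  g_y(x):=\cos x-\cos y+\frac{\sin y}{2y}\,(x^2-y^2).
\]
Let $y\le\pi$. We have $g_y(y)=0$ and
$g_y'(x)=x\big(\frac{\sin y}y-\frac{\sin x}x\big)$. As $\frac{\sin x}x$ is
strictly decreasing on $(0,\pi]$, it follows that $g_y>0$ on
$[0,\pi]\setminus\{y\}$. For $x\ge\pi$ we have $g_y(x)\ge g_y(\pi)$, because
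$\cos x\ge-1$ and $\sin y\ge0$. Hence $g_y\ge0$ on $\dR$. With $y=t/\rho$, the
three identities in~\eqref{eq:parseval} give
\begin{equation}\label{eq:identity}
  D_\rho(t)-D_\cT(t)=2(\rho^2-\rho_\cT^2)\,g_y(0)
  +2\sum_{j\ne0}g_y(\nu_jt)\,|\hat\tau_j|^2 .
\end{equation}
If $\rho\ge\rho_\cT$ and $0<t\le\pi\rho$, all terms on the right are
non-negative. This proves~(i).

In~(ii) we may assume $\rho_\cT=1$, since otherwise $\rho=\rho_\cT$ will do.
Then $b_\cT=0$ and $L\ge2\pi$. There is $j\ne0$ with $\hat\tau_j\ne0$ and
$\nu:=|\nu_j|<1$. Indeed, otherwise~\eqref{eq:parseval} would leave only the
frequencies $\pm1$, and $\cT$ would be a great circle. The function
$t\mapsto g_t(\nu t)$ is positive on $(0,\pi]$ and equals
$\frac1{24}(1-\nu^2)^2t^4+O(t^6)$ as $t\to0$. Thus~\eqref{eq:identity} with
$\rho=1$ gives $D_1(t)-D_\cT(t)\ge ct^4$ on $[0,\pi]$, with some $c>0$. On the
other hand, $\partial_\rho D_\rho(t)=4\rho\,g_{t/\rho}(0)$ and $g_y(0)=O(y^4)$.
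Hence $D_1(t)-D_\rho(t)\le C(1-\rho)t^4$ for $t\in[0,\pi]$ and
$\rho\in[\frac12,1]$. So~\eqref{eq:chord} holds for all $\rho<1$ close enough
to~$1$.
\end{proof}

\begin{prop}\label{prop:energy}
Let $\rho\in(0,1]$ satisfy~\eqref{eq:chord}. Then $M_n(\cT)\ge M_n(\cC_\rho)$
for all $n\ge0$. If $\rho$ is admissible, then in addition
\[
  \sum_{n=0}^1\big(M_n(\cT)-M_n(\cC_\rho)\big)\ge\delta(\cT,\rho).
\]
\end{prop}

\begin{proof}
The function $x\mapsto(1-x/4)^n$ is convex, non-negative and non-increasing on
$[0,4]$. Put $s'=s+t$ in the definition of $M_n(\cT)$. Jensen's inequality in
$s$, followed by~\eqref{eq:chord}, gives
\[
  M_n(\cT)\ge\int_{-L/2}^{L/2}\Big(1-\frac{D_\cT(t)}4\Big)^n\dd t
  \ge\int_{-\pi\rho}^{\pi\rho}\Big(1-\frac{D_\rho(t)}4\Big)^n\dd t
  =M_n(\cC_\rho).
\]
Furthermore, $M_0(\cT)=L$ and
$M_1(\cT)=\frac L2(1+|b_\cT|^2)=\frac L2(2-\rho_\cT^2)$. Therefore
$M_0(\cT)-M_0(\cC_\rho)=L-2\pi\rho$ and, since $L\ge2\pi\rho$,
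$M_1(\cT)-M_1(\cC_\rho)\ge\pi\rho(\rho^2-\rho_\cT^2)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Propositions~\ref{prop:expansion} and~\ref{prop:energy}, together with
Lemma~\ref{lem:chord}\,(i), give the inequality on which both theorems rest: for
admissible $\rho$,
\begin{equation}\label{eq:key}
  Q^\kp_\cT[f]\ge Q^\kp_{\cC_\rho}[f]
  +\delta(\cT,\rho)\min\big\{a_0^\kp[f],a_1^\kp[f]\big\},
  \qquad f\in\frh_R .
\end{equation}
No condition on the sign of $f$ is needed. The last term is positive if $f\ne0$
and $\cT$ is not a circle of radius $\rho$.

\subsection{Proof of Theorem~\ref{thm1}}

(i) We use the following facts on finite circular cones
from~\cite[Props.~2.3 and 2.6--2.8]{EL}. For $\kp\ge0$ the largest eigenvalue
$\mu(\kp)$ of $\sfS_{\Gamma_R}(\kp)$ has a positive eigenfunction that depends
on $r$ only. Moreover, $\alpha_{\rm cr}=1/\mu(0)$, and
$E_1(\sfH_{\alpha,\Gamma_R})=-\kp^2<0$ implies $\mu(\kp)=1/\alpha$.

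Let $\alpha\ge\alpha_{\rm cr}$ and define $\kp\ge0$ by
$E_1(\sfH_{\alpha,\Gamma_R})=-\kp^2$. By these facts there is a positive
$f\in\frh_R$ with $\alpha Q^\kp_{\cC_\rho}[f]=\|f\|^2$. Then~\eqref{eq:key}
gives $\alpha Q^\kp_\cT[f]>\|f\|^2$. If $\kp>0$, the claim follows from
Lemma~\ref{lem:BS}\,(ii). If $\kp=0$, monotone convergence gives
$\alpha Q^{\kp'}_\cT[f]>\|f\|^2$ for small $\kp'>0$, and the same lemma yields
$E_1(\sfH_{\alpha,\Lambda_R})<0$.

(ii) Let $E_k(\sfH_{\alpha,\Gamma_R})=-\kp^2$ with $\kp\ge\alpha/2$. This number
lies below the essential spectrum, so Proposition~\ref{prop:circ} provides a
$k$-dimensional space $W$ satisfying~\eqref{eq:W}. By~\eqref{eq:key} we have
$\alpha Q^\kp_\cT[f]>\|f\|^2$ on $W\setminus\{0\}$. Lemma~\ref{lem:BS}\,(ii),
applied to $V=\{\psi_f\colon f\in W\}\subset L^2(\Lambda_R)$, gives
$E_k(\sfH_{\alpha,\Lambda_R})<-\kp^2$. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}

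We find an eigenvalue below $E$ whose eigenfunction is not axisymmetric, and
then split it by a deformation of the circle that preserves the length.

\emph{Step 1: the eigenvalue.} Let $\ell$ be the line in the $(\eta,z)$-plane
that contains the generator of the cone. Since $E>-\alpha^2/4$, there is
$v_0\in C_0^\infty(\dR^2)$ with
\[
  \iint|\nabla v_0|^2-\alpha\int_\ell v_0^2<E\iint v_0^2 .
\]
Translate $v_0$ along the generator so far from the axis that this inequality
survives the addition of $\frac34\iint\eta^{-2}v_0^2$ on the left. Then fix $R$
so large that $\ell\cap\operatorname{supp}v_0$ lies within distance less than
$R$ from the tip. By~\eqref{eq:cyl}, the Rayleigh quotient of
$\eta^{-1/2}v_0\cos\phi$ is less than $E$.

The functions of the form $w(\eta,z)\cos\phi$ reduce $\sfH_{\alpha,\Gamma_R}$.
The bottom of the spectrum on this subspace is therefore an eigenvalue
$-\kp^2<E$. Its eigenfunction $u$ can be chosen with $w\ge0$, because replacing
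$w$ by $|w|$ does not change the Rayleigh quotient. The eigenvalue equation
reads $u=\alpha\sfJ^*\sfJ u$. Hence $\psi:=\sfJ u=f(r)\cos\phi$ satisfies
\[
  f\ge0,\qquad f\ne0,\qquad \sfS_{\Gamma_R}(\kp)\psi=\alpha^{-1}\psi .
\]
Let $k$ be the number of eigenvalues of $\sfH_{\alpha,\Gamma_R}$ in
$(-\infty,-\kp^2]$. Then $E_k(\sfH_{\alpha,\Gamma_R})=-\kp^2$, and
$\sfS_{\Gamma_R}(\kp)$ has exactly $k$ eigenvalues in $[1/\alpha,\infty)$.

\emph{Step 2: the deformation.} Let $\cT_\eps$ be the loop with polar angle
$\theta_\eps+\eps\cos2\phi$ at longitude $\phi$. At $(\theta_\eps,\eps)=(\theta,0)$
its length has derivative $2\pi\cos\theta\ne0$ in the first parameter and $0$ in
the second. So, for small $|\eps|$, we can choose
$\theta_\eps=\theta+O(\eps^2)$ smoothly so that the length is $2\pi\rho$. Let
$\tau_\eps$ be the arc-length parametrization starting at longitude $0$, and
write $s=\rho\phi$, $s'=\rho\phi'$. Then $\tau_\eps=\tau_0+\eps Y+O(\eps^2)$ in
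$C^1$, where
\[
  Y=\cos2\phi\;e_\theta-\tfrac12\cos\theta\,\sin2\phi\;e_\phi
\]
and $e_\theta,e_\phi$ are the spherical unit vectors at $\tau_0(s)$. The
tangential component here is determined by $\dot\tau_0\cdot\dot Y=0$. With
$d_\eps:=|\tau_\eps(s)-\tau_\eps(s')|$ we obtain, uniformly in $s,s'$,
\[
  d_\eps^2=d_0^2+\eps q+O(\eps^2d_0^2),\qquad
  q:=2\big(\tau_0(s)-\tau_0(s')\big)\cdot\big(Y(s)-Y(s')\big).
\]
Put $t:=\phi-\phi'$. The vector $\tau_0(s)-\tau_0(s')$ equals $2\rho\sin\frac t2$
times $e_\phi$ at longitude $(\phi+\phi')/2$. Hence
\begin{align*}
  q&=4\rho\cos\theta\,\sin\tfrac t2\,
   \Big[\sin\tfrac t2\,(\cos2\phi+\cos2\phi')
        -\tfrac12\cos\tfrac t2\,(\sin2\phi-\sin2\phi')\Big]\\
   &=-8\rho\cos\theta\,\sin^4\tfrac t2\,\cos(\phi+\phi').
\end{align*}

\emph{Step 3: the splitting.} In the coordinates $(r,s)$, all the operators
$\sfS_\eps:=\sfS_{\Sigma_R(\cT_\eps)}(\kp)$ act in the same space. Their kernels
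are $F_\kp(X_\eps)$, where by~\eqref{eq:dist}
\[
  X_\eps=(r-r')^2+rr'd_\eps^2=X_0+\eps rr'q+O(\eps^2X_0),\qquad
  |rr'q|\le CX_0 .
\]
We have $|X^jF_\kp^{(j)}(X)|\le CX^{-1/2}$ for $j=1,2$, and $X_0^{-1/2}$ is the
kernel of the bounded operator $4\pi\sfS_{\Gamma_R}(0)$. Taylor's formula
therefore gives $\sfS_\eps=\sfS_0+\eps\sfB+O(\eps^2)$ in operator norm, where
$\sfB$ is bounded and self-adjoint, with kernel $F_\kp'(X_0)rr'q$. For
$0<t<2\pi$ the quantity
\[
  P(t):=-\int_0^R\!\!\int_0^RF_\kp'(X_0)\,(rr')^2f(r)f(r')\dd r\dd r'
\]
is positive, since $F_\kp'<0$. For fixed $t$ the integral of
$\cos(\phi+\phi')\cos\phi\cos\phi'$ over $\phi'\in(0,2\pi)$ equals $\pi/2$. Thus
\[
  (\sfB\psi,\psi)=4\pi\rho^3\cos\theta\int_0^{2\pi}P(t)\sin^4\tfrac t2\dd t>0 .
\]

By first-order perturbation theory~\cite[Chap.~VIII, \S2]{Kato}, the eigenvalues
of $\sfS_\eps$ that converge to $1/\alpha$ have the form
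$1/\alpha+\eps\beta_i+o(\eps)$. Here the $\beta_i$ are the eigenvalues of the
compression of $\sfB$ to $\ker(\sfS_0-1/\alpha)$, and we have just seen that one
of them is positive. So for small $\eps<0$ the operator $\sfS_\eps$ has fewer
than $k$ eigenvalues in $[1/\alpha,\infty)$. For $\cT=\cT_\eps$ this means that
$E_k(\sfH_{\alpha,\Lambda_R})>-\kp^2$. \qed

\subsection{Proof of Theorem~\ref{thm2}}

An infinite cone $\Sigma$ is invariant under dilations, whence
\begin{equation}\label{eq:scaling}
  E_k(\sfH_{\alpha,\Sigma})=\alpha^2E_k(\sfH_{1,\Sigma}).
\end{equation}
Fix $\rho\in(0,1)$ and $k\in\dN$. By~\cite[Thm.~3.2]{BEL}, the number
$E_k(\sfH_{1,\Gamma_\infty})=-\kp^2$ is a discrete eigenvalue and $\kp>1/2$.
Proposition~\ref{prop:circ} provides a $k$-dimensional space
$W\subset\frh_\infty$ on which $Q^\kp_{\cC_\rho}[f]\ge\|f\|^2$. Define
\[
  c_k(\rho):=\min_{f\in W,\ \|f\|=1}\ \min\big\{a_0^\kp[f],a_1^\kp[f]\big\}.
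\]
This number involves neither $\cT$ nor $\alpha$. It is positive, because
$a_0^\kp$ and $a_1^\kp$ are positive definite quadratic forms on the
finite-dimensional space $W$.

(i) Let $\rho$ be admissible for $\cT$ and put
$\gamma:=1+c_k(\rho)\delta(\cT,\rho)$. By~\eqref{eq:key} we have
$\gamma^{-1}Q^\kp_\cT[f]\ge\|f\|^2$ on $W$. Lemma~\ref{lem:BS}\,(ii), with
coupling constant $1/\gamma$, gives
$E_k(\sfH_{1/\gamma,\Lambda_\infty})\le-\kp^2$. Using~\eqref{eq:scaling} for
both cones, we conclude that
\[
  E_k(\sfH_{\alpha,\Lambda_\infty})
  =\alpha^2\gamma^2E_k(\sfH_{1/\gamma,\Lambda_\infty})
  \le-\alpha^2\gamma^2\kp^2
  =\gamma^2E_k(\sfH_{\alpha,\Gamma_\infty}).
\]
If $\cT$ is not a circle of radius $\rho$, then $\gamma>1$. Since
$E_k(\sfH_{\alpha,\Gamma_\infty})<0$, the strict inequality follows.

(ii) Choose $\rho<1$ as in Lemma~\ref{lem:chord}\,(ii); this choice does not
depend on $k$ or $\alpha$. Propositions~\ref{prop:expansion}
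and~\ref{prop:energy} give $Q^\kp_\cT\ge Q^\kp_{\cC_\rho}$ on $\frh_\infty$. The
argument of~(i) then applies with $\gamma=1$. \qed

\end{document}
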